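\documentclass{amsart}

\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincoro}[mainthm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Regularity of matrix coefficients via Fourier series]{Regularity of matrix coefficients of compact symmetric pairs via Fourier series}
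\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E46; Secondary 43A85, 43A90}


\begin{abstract}
Let $(G,K)$ be a compact symmetric pair. Dumas determined the optimal H\"older regularity of the $K$-finite matrix coefficients of unitary representations of $G$ when $G/K$ has rank $1$ or is a Lie group, and conjectured its value in general. We prove both of his theorems by one short argument, which applies to every pair and so proves the conjecture as well. No formula or asymptotic expansion for spherical functions is needed. On a maximal flat torus, the frequencies of a spherical function lie below its highest weight, while those of its product with the radial density lie above. Comparing these two facts gives the regularity and its optimality.
\end{abstract}

\maketitle

\section{Introduction}
This article is concerned with the local regularity of the matrix coefficients $g\mapsto\langle\pi(g)\xi,\eta\rangle$ of unitary representations of a compact Lie group $G$. They are smooth if $\pi$ is irreducible, but in general they satisfy no H\"older condition. The situation changes when $\xi$ and $\eta$ are fixed by a large subgroup $K$, or more generally are \emph{$K$-finite}, meaning that their $K$-orbits span finite-dimensional spaces. The first example is due to Lafforgue \cite{Laf}, whose work on strong property (T) rests on a $\frac12$-H\"older estimate for the pair $(SO(3),SO(2))$. Estimates for other pairs have since been used in rigidity and in operator algebras, for instance in \cite{HdL,dLMdlS}.

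Dumas \cite{Dum23} took up the question for compact symmetric pairs and found the optimal exponent in two cases. In rank $1$, he uses the classification to write the spherical functions as Jacobi polynomials, and then Darboux's asymptotic formula. When $G/K$ is a Lie group, he uses the Weyl character formula. In each case, optimality needs a further analysis of the oscillating main term. He also conjectured the exponent for all pairs. In \cite{Dum24} he used stationary phase to obtain the conjectured regularity on some open subset of $G$, and to show that it cannot be improved; the full conjecture followed for some further families. The earlier stationary phase estimates of Clerc \cite{Cle} and Marshall \cite{Mar} for compact pairs require the direction of the highest weight to stay away from the walls of the Weyl chamber. For characters, estimates which are uniform up to the walls were recently obtained by Li and Zhang \cite{LZ}. To our knowledge, the general conjecture has remained open.

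Our proof treats all pairs at once. Let $\psi_\lambda$ be the restriction to a maximal flat torus of the spherical function of highest weight $\lambda$, and let $J$ be the density of the Haar measure in polar coordinates. Up to the Weyl group, the frequencies of $\psi_\lambda$ are at most $\lambda$ in the dominance order. By orthogonality, those of $J\psi_\lambda$ are at least $\lambda$. On the regular set, $J$ is smooth and positive, and multiplication by a smooth function hardly moves frequencies. So, once it is cut off to the regular set, $\psi_\lambda$ is essentially a sum of a bounded number of exponentials. Their amplitudes are controlled by the $L^2$ norm, which Schur orthogonality provides.

Triangularity and orthogonality are the defining properties of the orthogonal polynomials attached to root systems \cite{Mac}. The idea of drawing estimates from these two properties alone is old in one variable, as in the comparison theorem of Korous \cite[Thm.~7.1.3]{Sze}. In several variables, van Diejen \cite{vD} used them to obtain asymptotics far from the walls. What we add is the localisation of frequencies in Proposition \ref{localisation}, which is uniform in $\lambda$, and the matching lower bound in Lemma \ref{lower}. Our reductions to spherical functions follow the plan of \cite{Dum23}. In particular, the idea of making a $K$-finite coefficient invariant by pairing it with an equivariant map comes from \cite[Lemma 2.2]{dLMdlS} and \cite[Section 5]{Dum23}. No result of these papers is assumed here.

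\subsection*{Main results}
\begin{definition}
Let $\Omega$ be a manifold, $r\in\N$ and $\delta\in[0,1]$. We write $C^{(r,\delta)}(\Omega)$ for the space of $C^r$ functions whose derivatives of order $r$, in charts, are locally $\delta$-H\"older. This last condition is empty if $\delta=0$. For a real $s\geq 0$, we put $C^s=C^{(\lfloor s\rfloor,s-\lfloor s\rfloor)}$.
\end{definition}

A \emph{compact symmetric pair} consists of a compact connected Lie group $G$ and an open subgroup $K$ of the fixed point group of an involutive automorphism $\sigma$, such that $G/K$ is of compact type. Let $\Sigma^+$ be the set of positive restricted roots, $m_\alpha$ their multiplicities and $\alpha_1,\dots,\alpha_\ell$ the simple roots. Write $\alpha=\sum_j n_j(\alpha)\alpha_j$ and set
$$\kappa=\frac12\,\min_{1\leq j\leq \ell}\ \sum_{\alpha\in\Sigma^+,\ n_j(\alpha)\geq1}m_\alpha .$$
Let $G_1$ be the dense open set of regular points of $G$ (see Section \ref{sec:sym}).

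\begin{mainthm}\label{main}
Let $(G,K)$ be a compact symmetric pair.
\begin{enumerate}
\item All $K$-finite matrix coefficients of unitary representations of $G$ belong to $C^\kappa(G_1)$.
\item Some $K$-bi-invariant matrix coefficient of a unitary representation of $G$ belongs to none of the spaces $C^{(r,\delta)}(G_1)$ with $r+\delta>\kappa$.
\end{enumerate}
\end{mainthm}

Assertion (2) covers every $(r,\delta)$ which exceeds $(\lfloor\kappa\rfloor,\kappa-\lfloor\kappa\rfloor)$ in the lexicographic order. The number $2\kappa$ is also the minimum of $\sum_{\langle\alpha,\mu\rangle\neq0}m_\alpha$ over the non-zero dominant weights $\mu$, the sum being over $\Sigma^+$. Thus Theorem \ref{main} is \cite[Conjecture 1.3]{Dum23}.

If $\ell=1$, then $2\kappa=\sum_{\alpha\in\Sigma^+}m_\alpha=\dim G/K-1$. For a pair $(L\times L,\Delta(L))$, the restricted roots are the roots of $L$, each with multiplicity $2$. We therefore recover the two main theorems of Dumas.

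\begin{maincoro}[{\cite[Theorems A and B]{Dum23}}]
The optimal regularity on $G_1$ of the $K$-finite matrix coefficients of unitary representations of $G$ is:
\begin{enumerate}
\item $C^{(\dim G/K-1)/2}$, if $G/K$ has rank $1$;
\item $C^\gamma$ with $\gamma=\min_j\vert\{\alpha\in\Phi^+ : n_j(\alpha)\geq1\}\vert$, if $(G,K)=(L\times L,\Delta(L))$ for a compact connected semisimple Lie group $L$ with positive roots $\Phi^+$.
\end{enumerate}
\end{maincoro}

The complementary results of \cite{Dum23} on Schatten classes are not discussed here.

\subsection*{Organisation of the paper}
Section \ref{sec:prelim} fixes the notation and states the classical facts that we use. Section \ref{sec:biinv} contains the estimates on spherical functions, from which we deduce the regularity of $K$-bi-invariant coefficients along a flat, and then Theorem \ref{main}(2). Theorem \ref{main}(1) is proved in Section \ref{sec:kfinite}.

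\section{Preliminaries}\label{sec:prelim}
From now on, \emph{coefficient} means matrix coefficient of a unitary representation. Haar measures have total mass $1$. The constants implied by $\lesssim$ and $\asymp$ may depend on the pair, on a cut-off function $\chi$ and on exponents $s,N$, but never on the weights $\lambda,\mu,\nu$ or on the integer $n$.

\subsection{H\"older spaces}
The classes $C^{(r,\delta)}$ are preserved by multiplication by smooth functions and by composition with smooth maps. Let $T$ be a torus, with characters $e_\mu(H)=e^{i\mu(H)}$, and put $\widehat f(\mu)=\int_Tf\,\overline{e_\mu}$. We call $\mu$ a \emph{frequency} of $f$ if $\widehat f(\mu)\neq0$. The space $C^s(T)$ is a Banach space, and $\Vert e_\mu\Vert_{C^s}\lesssim(1+\vert\mu\vert)^s$ because $\vert e^{ix}-e^{iy}\vert\leq2\vert x-y\vert^\delta$ for $\delta\in[0,1]$. Hence
\begin{equation}\label{wiener}
\Vert f\Vert_{C^s(T)}\lesssim\sum_\mu(1+\vert\mu\vert)^s\,\vert\widehat f(\mu)\vert .
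\end{equation}
In the other direction, we have the familiar decay estimate
\begin{equation}\label{decay}
\widehat f(\mu)=O(\vert\mu\vert^{-r-\delta})\qquad\text{for } f\in C^{(r,\delta)}(T).
\end{equation}

\subsection{Symmetric spaces}\label{sec:sym}
We refer to \cite[Ch.~V and VII]{Hel78}. Let $\fg=\fk\oplus\mathfrak p$ be the decomposition given by $\sigma$, and fix an inner product on $\fg$ invariant under $G$ and $\sigma$. Compact type means that $\mathfrak p\neq0$ and that the centre of $\fg$ lies in $\fk$. Let $\fa$ be a maximal abelian subspace of $\mathfrak p$. Then $A=\exp\fa$ is a torus and $G=KAK$. We regard the restricted roots $\alpha\in\Sigma$ as real linear forms on $\fa$: for $H\in\fa$, the operator $\ad H$ acts by $i\alpha(H)$ on the root space $\fg_\alpha\subset\fg_\C$, whose dimension is $m_\alpha$. Let $W$ be the Weyl group of $\Sigma$.

The simple roots form a basis of $\fa^*$, and we write $\mu=\sum_jn_j(\mu)\alpha_j$ for any $\mu\in\fa^*$. The dominance order is defined by $\mu\leq\nu$ if $n_j(\mu)\leq n_j(\nu)$ for all $j$. The dominant element $\mu^+$ of the orbit $W\mu$ satisfies $w\mu\leq\mu^+$ for all $w\in W$. If $\mu\leq\nu$ are both dominant, then $\vert\nu\vert^2-\vert\mu\vert^2=\langle\nu-\mu,\nu+\mu\rangle\geq0$.

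Put
$$\Gamma=\{H\in\fa:\exp H\in K\},\qquad T=\fa/\Gamma,\qquad P=\{\mu\in\fa^*:\mu(\Gamma)\subset2\pi\Z\}.$$
Thus $T$ is a torus and $P$ is its lattice of characters. Let $\Lambda$ be the set of dominant elements of $P$. Since $\sigma$ inverts $A$, we have $\exp 2H=1$ for $H\in\Gamma$, and so $2\Sigma\subset P$.

If $f$ is a continuous $K$-bi-invariant function on $G$, then $f\circ\exp$ is a $W$-invariant function on $T$. By \cite[Ch.~I, Thm.~5.10]{Hel00},
\begin{equation}\label{polar}
\int_Gf=\int_T(f\circ\exp)\,J,\qquad\text{where}\quad J(H)=c_0\prod_{\alpha\in\Sigma^+}\vert\sin\alpha(H)\vert^{m_\alpha}
\end{equation}
and $c_0>0$ is a constant. The function $J$ is $W$-invariant. Let
$$\fa_1=\{H\in\fa: J(H)\neq0\},\qquad T_1=\fa_1/\Gamma,\qquad G_1=K\exp(\fa_1)K .$$
On $T_1$, the function $J$ is smooth and positive. The group $W\ltimes\Gamma$ is transitive on the components of $\fa_1$, so $G_1=K\exp(Q)K$ for any component $Q$. This is the definition of the regular set in \cite{Dum23}.

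We will also need a finite cover of $G$, and the following fact \cite[Ch.~V, Thm.~3.3]{Bor}.

\begin{theorem}\label{borel}
In a compact, connected, simply connected Lie group, the fixed point group of any automorphism is connected.
\end{theorem}

Let $Z$ be the identity component of the centre of $G$, and $G_s$ the simply connected group with Lie algebra $[\fg,\fg]$. Then $\widetilde G=G_s\times Z$ is a finite cover of $G$, with projection $\pr$. The involution lifts to $\widetilde G$, and its fixed point group $\widetilde K=G_s^\sigma\times Z$ is the identity component of $\pr^{-1}(K)$. The pair $(\widetilde G,\widetilde K)$ has the same $\fa$, $\Sigma$ and $\kappa$ as $(G,K)$.

\subsection{Spherical functions of compact symmetric pairs}
Extend $\fa$ to a maximal abelian subalgebra $\ft=\fa\oplus(\ft\cap\fk)$ of $\fg$, and order the roots of $\ft$ compatibly with $\Sigma^+$. Linear forms on $\fa$ are extended by zero on $\ft\cap\fk$.

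\begin{theorem}[Cartan--Helgason]\label{CH}
The irreducible representations of $G$ having a non-zero $K$-fixed vector are the representations $\pi_\lambda$ of highest weight $i\lambda$, for $\lambda\in\Lambda$. The $K$-fixed vectors of $\pi_\lambda$ form a line, which is not orthogonal to the highest weight vector.
\end{theorem}

\begin{remark}
For $(\widetilde G,\widetilde K)$, this is \cite[Ch.~V, Thm.~4.1]{Hel00} and its proof, together with the description of $\Gamma$ in \cite[Ch.~VII, \S8]{Hel78}. The general case (see also \cite{Tak}) follows at once. Indeed, $\pr^{-1}(K)=\widetilde K\exp\Gamma$ by the $KAK$ decomposition. For $H\in\Gamma$, the element $\exp H$ normalises $\widetilde K$, so it acts on the $\widetilde K$-fixed line by a scalar. Pairing with the highest weight vector shows that this scalar is $e^{i\lambda(H)}$.
\end{remark}

Let $d_\lambda=\dim\pi_\lambda$ and let $v_\lambda$ be a $K$-fixed unit vector of $\pi_\lambda$. The spherical function is $\varphi_\lambda(g)=\langle\pi_\lambda(g)v_\lambda,v_\lambda\rangle$, and we put $\psi_\lambda=\varphi_\lambda\circ\exp$, a function on $T$. The number $\widehat{\psi_\lambda}(\mu)$ is the squared norm of the component of $v_\lambda$ of $\fa$-weight $i\mu$. All these weights satisfy $\mu\leq\lambda$, and $\psi_\lambda$ is $W$-invariant. Therefore
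\begin{equation}\label{triangular}
\psi_\lambda=\sum_{\mu\in P,\ \mu^+\leq\lambda}\widehat{\psi_\lambda}(\mu)\,e_\mu,\qquad \widehat{\psi_\lambda}(\lambda)>0 .
\end{equation}
By \eqref{polar}, the Schur orthogonality relations read
\begin{equation}\label{schur}
\int_T\vert\psi_\lambda\vert^2J=d_\lambda^{-1},\qquad\int_T\psi_\lambda\overline{\psi_\nu}\,J=0\quad\text{if }\nu\neq\lambda .
\end{equation}

\begin{lem}\label{ellone}
The $K$-bi-invariant coefficients of $G$ are the sums $\sum_{\lambda}a_\lambda\varphi_\lambda$ with $a\in\ell^1(\Lambda)$.
\end{lem}
\begin{proof}
Suppose that $\langle\pi(g)\xi,\eta\rangle$ is $K$-bi-invariant. Averaging over $K$, we may assume that $\xi$ and $\eta$ are $K$-fixed. Decompose $\pi$ into irreducible summands. Each summand contributes $0$ or $\langle\xi_i,\eta_i\rangle\varphi_{\lambda_i}$, where $\xi_i,\eta_i$ are the components of $\xi,\eta$, and $\sum_i\vert\langle\xi_i,\eta_i\rangle\vert\leq\Vert\xi\Vert\Vert\eta\Vert$. Conversely, $\sum a_\lambda\varphi_\lambda$ is a coefficient of $\bigoplus_\lambda\pi_\lambda$, since $a$ is a product of two elements of $\ell^2(\Lambda)$.
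\end{proof}

\begin{lem}\label{dimension}
We have $d_\lambda\gtrsim(1+\vert\lambda\vert)^{2\kappa}$ for $\lambda\in\Lambda$. Moreover, there is a non-zero $\omega\in\Lambda$ such that $d_{n\omega}\lesssim n^{2\kappa}$ for $n\geq1$.
\end{lem}
\begin{proof}
The Weyl dimension formula states that $d_\lambda=\prod_\beta\big(1+\langle\lambda,\beta\rangle/\langle\rho,\beta\rangle\big)$, where $\beta$ runs over the positive roots of $\ft$ and $\rho$ is their half-sum. Exactly $m_\alpha$ of them restrict to $\alpha\in\Sigma^+$, and the others vanish on $\fa$. So
$$d_\lambda\asymp\prod_{\alpha\in\Sigma^+}(1+\langle\lambda,\alpha\rangle)^{m_\alpha}.$$
Choose $j$ for which $\langle\lambda,\alpha_j\rangle$ is largest. Then $\langle\lambda,\alpha\rangle\geq\langle\lambda,\alpha_j\rangle\gtrsim\vert\lambda\vert$ whenever $n_j(\alpha)\geq1$, which gives the lower bound. For the upper bound, let $j$ achieve the minimum defining $\kappa$, and take a non-zero $\omega\in\Lambda$ orthogonal to the $\alpha_i$ with $i\neq j$. It exists because $2\Sigma\subset P$.
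\end{proof}

\section{Regularity of \texorpdfstring{$K$}{K}-bi-invariant matrix coefficients}\label{sec:biinv}

\subsection{Frequencies of spherical functions}
Let $\zeta=2\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. The function
$$J^2=c_0^2\prod_{\alpha\in\Sigma^+}\Big(\frac{2-e_{2\alpha}-e_{-2\alpha}}{4}\Big)^{m_\alpha}$$
is a trigonometric polynomial. Its frequencies are $\leq\zeta$, and its Fourier coefficient $b$ at $\zeta$ is not zero. We will bound the frequencies of $\psi_\lambda$ from above through $J^2\psi_\lambda$, because the size of this function is controlled by \eqref{schur}.

\begin{lem}\label{frequencies}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item Every frequency $\nu$ of $J\psi_\lambda$ satisfies $\nu^+\geq\lambda$.
\item Every frequency $\nu$ of $J^2\psi_\lambda$ satisfies $\nu^+\leq\lambda+\zeta$, and $\widehat{J^2\psi_\lambda}(\lambda+\zeta)=b\,\widehat{\psi_\lambda}(\lambda)$.
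\item For $p\in\{1,2\}$ and $\nu\in P$, we have $\vert\widehat{J^p\psi_\lambda}(\nu)\vert\lesssim d_\lambda^{-1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Both functions are $W$-invariant, so we may assume that $\nu$ is dominant.

(1) Let $S_\nu=\sum_{\mu\in W\nu}e_\mu$. By \eqref{triangular}, $\psi_\nu$ is a non-zero multiple of $S_\nu$ plus a combination of the $S_{\nu'}$ with $\nu'\in\Lambda$, $\nu'<\nu$. There are finitely many such $\nu'$. By induction, $S_\nu$ is a combination of the $\psi_{\nu'}$ with $\nu'\leq\nu$. Unless $\lambda\leq\nu$, it follows from \eqref{schur} that
$$0=\int_T\psi_\lambda\overline{S_\nu}\,J=\vert W\nu\vert\,\widehat{J\psi_\lambda}(\nu).$$

(2) Multiply \eqref{triangular} by $J^2$. Frequencies add, and $\lambda+\zeta$ arises only from the two top terms.

(3) Since $J$ is bounded, $\int_TJ^p\vert\psi_\lambda\vert\lesssim\int_TJ\vert\psi_\lambda\vert\leq d_\lambda^{-1/2}$ by the Cauchy--Schwarz inequality and \eqref{schur}.
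\end{proof}

\begin{prop}\label{localisation}
Let $\chi\in C_c^\infty(T_1)$ and $N\geq0$. For all $\lambda\in\Lambda$ and $\mu\in P$,
$$\vert\widehat{\chi\psi_\lambda}(\mu)\vert\lesssim d_\lambda^{-1/2}\,(1+\vert\mu^+-\lambda\vert)^{-N}.$$
\end{prop}
\begin{proof}
Choose $j$ for which $D=\vert n_j(\mu^+)-n_j(\lambda)\vert$ is largest, so that $D\asymp\vert\mu^+-\lambda\vert$. Put $p=1$ if $n_j(\mu^+)\leq n_j(\lambda)$, and $p=2$ otherwise. In either case, Lemma \ref{frequencies} shows that every frequency $\nu$ of $J^p\psi_\lambda$ satisfies
$$\vert n_j(\mu^+)-n_j(\nu^+)\vert\geq D-n_j(\zeta).$$
The function $\nu\mapsto n_j(\nu^+)=\max_{w\in W}n_j(w\nu)$ is Lipschitz. Hence these frequencies satisfy
$$1+\vert\mu-\nu\vert\gtrsim1+\vert\mu^+-\lambda\vert .$$
Now write $\chi\psi_\lambda=\chi_p\cdot J^p\psi_\lambda$, where $\chi_p=\chi J^{-p}$ is smooth on $T$. Using Lemma \ref{frequencies}(3), we get
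\begin{align*}
\vert\widehat{\chi\psi_\lambda}(\mu)\vert&\leq\sum_{\nu\in P}\vert\widehat{\chi_p}(\mu-\nu)\vert\,\vert\widehat{J^p\psi_\lambda}(\nu)\vert\\
&\lesssim d_\lambda^{-1/2}(1+\vert\mu^+-\lambda\vert)^{-N}\sum_{\nu\in P}(1+\vert\mu-\nu\vert)^N\,\vert\widehat{\chi_p}(\mu-\nu)\vert .
\end{align*}
The last sum is finite, and depends only on $\chi_p$ and $N$.
\end{proof}

\subsection{Regularity of matrix coefficients}

\begin{theorem}\label{radial}
Let $\chi\in C_c^\infty(T_1)$ and $s\geq0$. For all $\lambda\in\Lambda$,
$$\Vert\chi\psi_\lambda\Vert_{C^s(T)}\lesssim(1+\vert\lambda\vert)^s\,d_\lambda^{-1/2}.$$
Consequently, $\varphi\circ\exp\in C^\kappa(\fa_1)$ for every $K$-bi-invariant coefficient $\varphi$ of $G$.
\end{theorem}
\begin{proof}
We have $1+\vert\mu\vert\leq(1+\vert\lambda\vert)(1+\vert\mu^+-\lambda\vert)$, and the map $\mu\mapsto\mu^+-\lambda$ from $P$ to $P$ is at most $\vert W\vert$-to-one. So \eqref{wiener} and Proposition \ref{localisation} give
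$$\Vert\chi\psi_\lambda\Vert_{C^s(T)}\lesssim(1+\vert\lambda\vert)^s\,d_\lambda^{-1/2}\sum_{\nu\in P}(1+\vert\nu\vert)^{s-N},$$
and the sum converges for $N>s+\ell$. By Lemma \ref{dimension}, the family $(\chi\psi_\lambda)_{\lambda\in\Lambda}$ is then bounded in $C^\kappa(T)$. By Lemma \ref{ellone}, $\chi\cdot(\varphi\circ\exp)$ is the sum of an absolutely convergent series in $C^\kappa(T)$. As $\chi$ is arbitrary, the result follows.
\end{proof}

\subsection{Optimality of the results}
At $\mu=\lambda$, the bound $d_\lambda^{-1/2}$ of Proposition \ref{localisation} is attained for a suitable cut-off.

\begin{lem}\label{lower}
There exist $\chi\in C_c^\infty(T_1)$ and $c>0$ such that $\vert\widehat{\chi\psi_\lambda}(\lambda)\vert\geq c\,d_\lambda^{-1/2}$ for all $\lambda\in\Lambda$.
\end{lem}
\begin{proof}
By \eqref{triangular} and Lemma \ref{frequencies}(1), the common frequencies of $\psi_\lambda$ and $J\psi_\lambda$ lie in $W\lambda$. So Parseval's identity gives
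$$d_\lambda^{-1}=\int_TJ\psi_\lambda\,\overline{\psi_\lambda}=\vert W\lambda\vert\;\widehat{J\psi_\lambda}(\lambda)\;\widehat{\psi_\lambda}(\lambda).$$
By parts (2) and (3) of Lemma \ref{frequencies}, $0<\widehat{\psi_\lambda}(\lambda)\lesssim d_\lambda^{-1/2}$. Hence there is $c>0$ such that $\widehat{J\psi_\lambda}(\lambda)\geq2c\,d_\lambda^{-1/2}$ for all $\lambda$.

Since $T_1$ is open and of full measure, we can find $h\in C_c^\infty(T_1)$ with $\int_T\vert1-h\vert^2J\leq c^2$. Put $\chi=hJ$. By the Cauchy--Schwarz inequality and \eqref{schur},
\[
\vert\widehat{J\psi_\lambda}(\lambda)-\widehat{\chi\psi_\lambda}(\lambda)\vert\leq\int_T\vert1-h\vert\,\vert\psi_\lambda\vert\,J\leq c\,d_\lambda^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $\chi$ as in Lemma \ref{lower} and $\omega$ as in Lemma \ref{dimension}. For $a\in\ell^1(\Lambda)$, put $f_a=\chi\sum_\lambda a_\lambda\psi_\lambda$. For $n\geq2$, consider the bounded linear form
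$$L_n(a)=n^\kappa(\log n)\,\widehat{f_a}(n\omega)$$
on $\ell^1(\Lambda)$. Evaluating it at the indicator function of $\{n\omega\}$ shows that $\Vert L_n\Vert\gtrsim\log n$. By the Banach--Steinhaus theorem, there is $a\in\ell^1(\Lambda)$ such that the sequence $(L_n(a))$ is unbounded.

Let $\varphi=\sum a_\lambda\varphi_\lambda$, which is a $K$-bi-invariant coefficient by Lemma \ref{ellone}. If $\varphi\in C^{(r,\delta)}(G_1)$, then $f_a=\chi\cdot(\varphi\circ\exp)\in C^{(r,\delta)}(T)$, and \eqref{decay} gives $L_n(a)=O(n^{\kappa-r-\delta}\log n)$. This forces $r+\delta\leq\kappa$.
\end{proof}

\begin{remark}
The function $h$ can be chosen with support in any given open subset of $T_1$ of full measure. So Theorem \ref{main}(2) still holds if $G_1$ is replaced by a smaller $K$-bi-invariant open set of full measure, for instance by removing the cut locus of a real projective space.
\end{remark}

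\section{Regularity of \texorpdfstring{$K$}{K}-finite matrix coefficients}\label{sec:kfinite}
The group $U=K\times K$ acts on $G$ by $(k_1,k_2)\cdot g=k_1gk_2^{-1}$, and it preserves the class of $K$-finite coefficients. It is therefore enough to prove that each of them is $C^\kappa$ near each point $a_0=\exp H_0$ with $H_0\in\fa_1$. This is a local statement, and a $K$-finite coefficient of $G$ lifts to a $\widetilde K$-finite coefficient of $\widetilde G$. So we may assume in this section that $(G,K)=(\widetilde G,\widetilde K)$. By Theorem \ref{borel}, the centraliser of any element of $G$ is then connected.

Let $M$ be the centraliser of $A$ in $K$, embedded diagonally in $U$, and let $\mathfrak m$ be its Lie algebra. We recall the proof that polar coordinates are valid near the orbit of $a_0$; compare \cite[Section 5]{Dum23}.

\begin{lem}\label{tube}
There is an open neighbourhood $B$ of $a_0$ in $A$ such that the map $q(uM,a)=u\cdot a$ is a diffeomorphism from $U/M\times B$ onto an open subset of $G$.
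\end{lem}
\begin{proof}
Since $U/M$ is compact, it suffices to show that $q$ is injective on $U/M\times\{a_0\}$ and has an invertible differential at the points of this set.

Suppose that $k_1a_0=a_0k_2$. Applying $\sigma$ gives $k_1a_0^{-1}=a_0^{-1}k_2$, and so $k_1$ commutes with $a_0^2$. The centraliser of $a_0^2$ is connected. Its Lie algebra is $\mathfrak m\oplus\fa$, because $e^{2i\alpha(H_0)}\neq1$ for all $\alpha\in\Sigma$. Thus it centralises $A$, and $k_1=k_2\in M$. This proves injectivity.

By equivariance, we only need to examine the differential at $(M,a_0)$. After left translation, its image is $\Ad(a_0^{-1})\fk+\fa+\fk$, which contains $\mathfrak m\oplus\fa$. For $X\in\fg_\alpha$, the complexified image contains $X+\sigma X$ and $e^{-i\alpha(H_0)}X+e^{i\alpha(H_0)}\sigma X$, hence $X$. So the differential is surjective. It is invertible because $\dim K/M=\sum_{\alpha\in\Sigma^+}m_\alpha=\dim G/K-\dim A$.
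\end{proof}

The coefficients of $G$ form an algebra, by taking direct sums and tensor products. This algebra contains every $f\in C^\infty(G)$. Indeed, let $\Delta\geq0$ be the bi-invariant Laplacian and let $N$ be large. Then $f$ is the convolution of $(1+\Delta)^Nf$ with the kernel of $(1+\Delta)^{-N}$. Both are in $L^2(G)$, so $f$ is a coefficient of the regular representation.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\xi,\eta$ be $K$-finite vectors of a unitary representation $\pi$. Put $V_\xi=\vspan\pi(K)\xi$ and $V_\eta=\vspan\pi(K)\eta$. The group $U$ acts unitarily on the finite-dimensional Hilbert space $E=\Hom(V_\xi,V_\eta)$ by $\tau(k_1,k_2)X=\pi(k_1)X\pi(k_2)^{-1}$. Let $F(g)\in E$ be the restriction of $\pi(g)$ to $V_\xi$, followed by the orthogonal projection onto $V_\eta$. Then
$$\langle\pi(g)\xi,\eta\rangle=\langle F(g)\xi,\eta\rangle\qquad\text{and}\qquad F(u\cdot g)=\tau(u)F(g).$$
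In particular, $F$ maps $A$ into the subspace $E^M$ of $M$-fixed vectors. We must show that $F$ is $C^\kappa$ near $a_0$.

Take $B$ as in Lemma \ref{tube}, and $\chi\in C_c^\infty(B)$ equal to $1$ near $a_0$. Given $v\in E^M$, define a smooth map $\Psi:G\to E$ by
$$\Psi(u\cdot a)=\chi(a)\,\tau(u)v\qquad(u\in U,\ a\in B),$$
and by $\Psi=0$ outside $U\cdot B$. Both $F$ and $\Psi$ are equivariant, so the function $\varphi=\langle F,\Psi\rangle$ is $K$-bi-invariant. It is a finite sum of products of coefficients of $\pi$ with smooth functions, so it is a coefficient. By Theorem \ref{radial}, $\varphi\vert_A$ is $C^\kappa$ near $a_0$.

For $a\in A$ close to $a_0$, we have $\varphi(a)=\langle F(a),v\rangle$. Since $v\in E^M$ is arbitrary, $F\vert_A$ is $C^\kappa$ near $a_0$. Finally, Lemma \ref{tube} and a local section of $U\to U/M$ allow us to write $g=u(g)\cdot a(g)$ for $g$ near $a_0$, with $u$ and $a$ smooth and $a(a_0)=a_0$. Hence $F(g)=\tau(u(g))F(a(g))$ is $C^\kappa$ near $a_0$.
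\end{proof}

\end{document}
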